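\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[McKean-Vlasov Navier-Stokes equations]{McKean-Vlasov Navier-Stokes Equations: Optimal Rate of Propagation of Chaos and a Gaussian Threshold for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well-posedness and propagation of chaos with the optimal rate $N^{-1/2}$ for locally monotone McKean-Vlasov SPDEs whose monotonicity coefficient is exponentially integrable. For interacting stochastic 2D Navier-Stokes systems with locally Lipschitz kernels, this follows from a Gaussian moment of the initial velocity and a bound on the noise. We then show that the Gaussian moment is sharp up to the constant in its exponent. For the Stokes drag on the disc we construct an initial law with a smaller Gaussian moment for which both uniqueness and propagation of chaos fail.
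\end{abstract}
\maketitle

\section{Introduction}

Particles that interact through their empirical measure are expected to become independent as their number grows, each of them following a McKean-Vlasov equation. This is the propagation of chaos. For Lipschitz coefficients it holds with strong error $N^{-1/2}$ \cite{Sz}. For locally Lipschitz coefficients the limit equation can have several solutions \cite{Sch}, and exponential moments are a known remedy in finite dimensions \cite{BCC,Er}.

Hong, Li and Liu \cite{HLL} studied the case in which every particle is a viscous fluid,
\begin{equation}\label{ips}
dX^{N,i}_t=\Big[\mathcal A X^{N,i}_t+\frac1N\sum_{j=1}^N\tilde K(t,X^{N,i}_t,X^{N,j}_t)\Big]dt+\frac1N\sum_{j=1}^N\tilde\sigma(t,X^{N,i}_t,X^{N,j}_t)dW^i_t .
\end{equation}
Here $\mathcal A$ is the 2D Navier-Stokes operator on a bounded domain, and the model interaction is the Stokes drag $\tilde K=c(v-u)$. The expected limit is
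\begin{equation}\label{mv}
dX_t=\big[\mathcal AX_t+K(t,X_t,\mathscr L_{X_t})\big]dt+\sigma(t,X_t,\mathscr L_{X_t})dW_t,
\end{equation}
where $K(t,u,\mu)=\int\tilde K(t,u,v)\mu(dv)$ and $\sigma(t,u,\mu)=\int\tilde\sigma(t,u,v)\mu(dv)$. Assuming all polynomial moments of the initial data, they prove that the empirical path measures $\mathscr S^N=N^{-1}\sum_i\delta_{X^{N,i}}$ accumulate at solutions of \eqref{mv}. Under a further condition involving a stopped Wasserstein distance they obtain a unique limit $\Gamma$ and
\begin{equation}\label{poc}
\lim_{N\to\infty}\E\,\mathbb W_2(\mathscr S^N,\Gamma)^2=0,
\end{equation}
where $\mathbb W_2$ is the Wasserstein distance over $C([0,T];\HH)$. They leave the rate of convergence open. The further condition excludes the Stokes drag (Remark \ref{rem:H4}).

The sequel \cite{HLL2} assumes either a stopped distance or monotonicity in the state variable. Hong, Liu and Yang \cite{HLY} reach the rate $N^{-1/2+}$ for mean field SPDEs whose monotonicity coefficient depends on the laws only, which rules out the convection term. Chen and Liu \cite{CL} develop averaging for McKean-Vlasov Navier-Stokes equations without assuming uniqueness. We address both the rate and the uniqueness question.

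\subsection*{Uniqueness and convergence rate}
We allow the monotonicity coefficient to depend on the state, and we require an exponential moment of its time integral. In the synchronous coupling of \cite{Sz}, each particle is given its own exponential weight. The system is stopped when the empirical mean of the inverse weights is large, and this has probability $O(N^{-2})$. Stopping at empirical moments was used in \cite{Va,HLY}, and exponential weights are standard for locally monotone equations \cite{LR}.

\subsection*{Loss of uniqueness}
One would like to remove the exponential moment, at least for the linear Stokes drag. This is impossible. We first find a vortex with $n$ scales and energy $O(n)$ that amplifies perturbations by a factor exponential in $n$. We then build an initial law from infinitely many such vortices. Through the drag, each vortex passes its amplified perturbation to the next, which is larger and more probable. The chain starts at time zero with no perturbation at all.

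The passage from self-similar instability to non-uniqueness goes back to Jia and \v Sver\'ak \cite{JS} and Vishik \cite{Vi}; see \cite{ABC}, and \cite{AGKR} for planar self-similar flows. In three dimensions, transport of an instability across scales appears in \cite{HQSZ}, and a Floquet mode of a discretely self-similar flow was used by Buckmaster, Coiculescu and Li, as reported in \cite{PL}. Our vortex is a radial analogue of the long-wave instability of the Kolmogorov flow \cite{MS}. We prove the planar instability that we need from the beginning.

\medskip
Our contributions are the following.
\begin{enumerate}[(i)]
\item We prove well-posedness and the exact rate $N^{-1/2}$ in a variational framework with a state-dependent monotonicity coefficient (Theorem \ref{th1}).
\item We apply this to the Navier-Stokes kernels of \cite{HLL}, under a Gaussian moment and a bound on the noise. Neither the stopped distance nor any $H^1$ hypothesis is needed (Theorem \ref{th2}).
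\item We show that the hypotheses $\mathbf{A1}$-$\mathbf{A3}$ of \cite{HLL} imply neither uniqueness nor \eqref{poc}, even for the Stokes drag and even when a small Gaussian moment is added (Theorem \ref{th3}).
\end{enumerate}

Section \ref{s2} states the results. Section \ref{s3} proves Theorems \ref{th1} and \ref{th2}, and Section \ref{s4} proves Theorem \ref{th3}. A compactness lemma is placed in the Appendix. The letter $C$ denotes a positive constant whose value may vary.

\section{Main results}\label{s2}

\subsection{Strong solutions and propagation of chaos}
Let $\VV\subset\HH\subset\VV^*$ be a Gelfand triple with $\VV$ separable and reflexive, and let $W$ be a cylindrical Wiener process on a separable Hilbert space $\mathbb U$. We write $\|\cdot\|$ for the norms of $\HH$ and of $L_2(\mathbb U;\HH)$. A \emph{solution} of \eqref{mv} is an adapted process with paths in $C([0,T];\HH)\cap L^\alpha(0,T;\VV)$ and $\sup_t\E\|X_t\|^2<\infty$ that satisfies the equation in $\VV^*$. The initial value $\xi$ has law $\mu_0$.

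\smallskip\noindent\textbf{H1} (Local monotonicity). The map $\mathcal A:\VV\to\VV^*$ is hemicontinuous. There are $\alpha>1$, $\beta_0\ge0$ and a continuous $\rho:\VV\to[0,\infty)$ such that
\begin{gather*}
2\langle\mathcal Au-\mathcal Av,u-v\rangle\le\rho(v)\|u-v\|^2,\qquad 2\langle\mathcal Av,v\rangle\le-C^{-1}\|v\|_\VV^\alpha+C(1+\|v\|^2),\\
\rho(v)+\|\mathcal Av\|_{\VV^*}^{\alpha/(\alpha-1)}\le C(1+\|v\|_\VV^\alpha)(1+\|v\|^{\beta_0}).
\end{gather*}

\noindent\textbf{H2} (Kernels). The maps $\tilde K$ and $\tilde\sigma$ from $[0,T]\times\HH^2$ to $\HH$ and $L_2(\mathbb U;\HH)$ are measurable and bounded on $[0,T]\times\{(0,0)\}$. There is $\kappa>0$ such that, with $d=\|u-u'\|+\|v-v'\|$,
\begin{align*}
\|\tilde K(t,u,v)-\tilde K(t,u',v')\|&\le C(1+\|u'\|+\|v'\|)\,d,\\
\|\tilde\sigma(t,u,v)-\tilde\sigma(t,u',v')\|&\le\big(\kappa\|u'\|+C(1+\|v'\|)\big)\,d .
\end{align*}

Taking $u'=v'=0$ gives linear growth. Conversely, the local Lipschitz and linear growth condition $\mathbf{A1}$ of \cite{HLL} implies \textbf{H2}: use the Lipschitz bound when $d\le1$ and the growth bound when $d>1$. If $\tilde\sigma$ is globally Lipschitz, any $\kappa>0$ is allowed.

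Let $\mathscr M_R$ be the set of measurable flows $(\mu_t)$ with $\sup_t\mu_t(\|\cdot\|^2)\le R$. For $\mu\in\mathscr M_R$, consider the \emph{frozen} equation, in which $\mu_t$ replaces $\mathscr L_{X_t}$. By \cite[Theorem 5.1.3]{LR}, under \textbf{H1}-\textbf{H2} and for initial values with all moments, the frozen equation has a unique solution $X^\mu$, and so does \eqref{ips}. All moments of the supremum of their $\HH$-norms are finite, and for $X^\mu$ they are bounded uniformly on $\mathscr M_R$. Put
\[
\Lambda_t(x)=\int_0^t\big(\rho(x_s)+7\kappa^2\|x_s\|^2\big)ds .
\]

\noindent\textbf{H3} (Exponential moment). The variable $\xi$ has moments of all orders, and $\sup_{\mu\in\mathscr M_R}\E e^{5\Lambda_T(X^\mu)}<\infty$ for every $R$.

\begin{theorem}\label{th1}
Assume \textbf{H1}-\textbf{H3}. Then \eqref{mv} has a strong solution, which is unique pathwise and in law. Denote its law by $\Gamma$.

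Let $X^i$ be the solutions driven by $W^i$ with i.i.d.\ initial values $\xi^i\sim\mu_0$. Let \eqref{ips} start from $\mathscr F_0$-measurable variables $\xi^{N,i}$ with all moments, and put $\eps_N=N^{-1}\sum_i\E\|\xi^{N,i}-\xi^i\|^4$. Then, with $C$ independent of $N$,
\begin{equation}\label{rate}
\frac1N\sum_{i=1}^N\E\sup_{t\le T}\|X^{N,i}_t-X^i_t\|^2\le C\big(N^{-1}+\eps_N^{1/2}\big).
\end{equation}
Moreover, \eqref{poc} holds whenever $N^{-1}\sum_i\delta_{\xi^{N,i}}\to\mu_0$ weakly in probability and $\sup_{N,i}\E\|\xi^{N,i}\|^p<\infty$ for all $p$.
\end{theorem}

\subsection{Stochastic 2D Navier-Stokes systems}
Let $\mathscr O\subset\R^2$ be a smooth bounded domain. Let $\HH$ and $\VV$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\mathscr O;\R^2)$, and put $\|u\|_1=\|\nabla u\|$. With $\mathcal P$ the Leray projection, set $A=\mathcal P\Delta$ and $\mathcal Au=Au-\mathcal P(u\cdot\nabla u)$. Let $\lambda_1$ be the first eigenvalue of $-A$, and let $a_*=5(1+7\kappa^2/\lambda_1)$.

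\smallskip\noindent\textbf{G} (Gaussian moment). There are $\ell,\varsigma\ge0$ such that
\[
2\langle\tilde K(t,u,v),u\rangle+\|\tilde\sigma(t,u,v)\|^2\le\ell\|u\|^2+C(1+\|v\|^2),\quad \|\tilde\sigma(t,u,v)^*u\|_{\mathbb U}^2\le\varsigma^2\|u\|^2+C(1+\|v\|^2),
\]
and there is $a\in C^1([0,T])$ with
\[
a\ge a_*,\qquad a'+(\ell-\lambda_1)a+2\varsigma^2a^2\le0,\qquad \E e^{a(0)\|\xi\|^2}<\infty .
\]

\begin{theorem}\label{th2}
For the 2D Navier-Stokes operator, \textbf{H2} and \textbf{G} imply all the conclusions of Theorem \ref{th1}.
\end{theorem}

\begin{remark}
The constants $\ell,\varsigma$ exist whenever $\tilde\sigma$ is bounded. A function $a$ exists in each of the following cases.
\begin{enumerate}[(a)]
\item $\ell+2\varsigma^2a_*\le\lambda_1$ and $\E e^{a_*\|\xi\|^2}<\infty$, for every $T$.
\item $\varsigma=0$ and $\E\exp(a_*e^{\ell T}\|\xi\|^2)<\infty$. In particular, without noise, every bounded $\xi$ is covered for every $T$.
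\item $\E e^{b\|\xi\|^2}<\infty$ for some $b>a_*$, with $\ell,\varsigma$ arbitrary and $T$ small.
\end{enumerate}
The rate is optimal. On the disc, take the Stokes drag with $c\ne0$, no noise, and bounded i.i.d.\ data of the form $\Omega(|x|)x^\perp$. The convection term then vanishes, and
$X^{N,i}_t-X^i_t=(1-e^{-ct})e^{tA}\big(N^{-1}\sum_j\xi^j-\E\xi\big)$.
\end{remark}

\begin{remark}\label{rem:H4}
Condition $\mathbf{H4}$ in the arXiv version of \cite{HLL} controls the coefficients at $(\mu_t,\nu_t)$ by a distance between laws of paths stopped on leaving a ball. If all paths start from one point outside the ball, this distance is zero, while $\mu_t$ and $\nu_t$ are arbitrary for $t>0$. Take $u=v$ in the inequality for $\sigma$, and $v=u-\eps w$ with $\eps\to0$ in the inequality for $K$. It follows that neither coefficient depends on the measure for $t>0$.
\end{remark}

\subsection{Sharpness of the Gaussian moment}
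The Stokes drag with $\tilde\sigma=0$ satisfies $\mathbf{A1}$-$\mathbf{A2}$ of \cite{HLL}. Their condition $\mathbf{A3}$ asks that the initial values be exchangeable, that their empirical measure converge to $\mu_0$ in probability, and that $\E\|\xi^{N,1}\|_1^2$ and every $\E\|\xi^{N,1}\|^p$ be bounded in $N$.

\begin{theorem}\label{th3}
Let $\mathscr O$ be the unit disc. There are $a_0>0$ and a probability measure $\mu_0$ on $\VV$ with
\[
\int\big(e^{a_0\|u\|^2}+\|u\|_1^2\big)\mu_0(du)<\infty
\]
such that the following holds for $\tilde\sigma=0$, $\tilde K(t,u,v)=c(v-u)$, every real $c\neq0$ and every $T>0$.
\begin{enumerate}[(i)]
\item Equation \eqref{mv} has infinitely many solutions on $[0,T]$ with initial law $\mu_0$ and different laws.
\item There are initial values satisfying $\mathbf{A3}$ for which \eqref{poc} fails for every $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
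For this model, a finite moment $\E e^{b\|\xi\|^2}$ with $b>5$ gives uniqueness and the optimal rate for short times, and for all times if $c\ge0$. The same moment with $b=a_0$ gives neither, on any time interval. The model also satisfies the local monotonicity condition displayed in the introduction of \cite{HHL}. Hence that condition and polynomial moments cannot by themselves ensure uniqueness.

We do not determine the critical constant between $a_0$ and $5$. We also do not decide uniqueness for large noise over long times, where \textbf{G} fails.
\end{remark}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s3}

\begin{lemma}\label{stab}
Let $dX=(\mathcal AX+k)dt+g\,dW$ and $dX'=(\mathcal AX'+k')dt+g'dW$, and put $Z=X'-X$. Suppose that before a stopping time $\tau\le T$,
\[
\|k'-k\|\le C(1+\|X\|)\|Z\|+h,\qquad \|g'-g\|\le(\kappa\|X\|+C)\|Z\|+h .
\]
Put $y_t=e^{-2\Lambda_t(X)}\|Z_t\|^4$ and $\mathcal E_t=\E\|Z_0\|^4+\E\int_0^{t\wedge\tau}h_s^4ds$. Then
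\[
\E y_{t\wedge\tau}\le C\mathcal E_t,\qquad \E\sup_{s\le t\wedge\tau}\|Z_s\|^2\le C\big(\E e^{3\Lambda_T(X)}\big)^{1/3}\mathcal E_t^{1/2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula and Young's inequality, the drift of $\|Z\|^4$ is at most
\[
2\|Z\|^2\big(\rho(X)\|Z\|^2+2\|k'-k\|\|Z\|+3\|g'-g\|^2\big)\le\big(2\rho(X)+14\kappa^2\|X\|^2+C\big)\|Z\|^4+Ch^4 .
\]
So $e^{-Ct}y_t$ is bounded by $y_0+C\int_0^th^4$ plus a local martingale. By Fatou's lemma, $\E y_{\tau'}\le C\mathcal E_t$ for every stopping time $\tau'\le t\wedge\tau$. Applied to hitting times, this gives $\mathbb P(\sup_{s\le t\wedge\tau}y_s>x)\le C\mathcal E_t/x$, and hence $\E\sup_{s\le t\wedge\tau}y_s^{3/4}\le C\mathcal E_t^{3/4}$. Since $\|Z\|^2=e^{\Lambda}y^{1/2}$, H\"older's inequality finishes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.}
\textbf{Step 1: Well-posedness.} It\^o's formula gives a constant $C'$ with
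\[
\E\|X^\mu_t\|^2\le C'+C'\int_0^t\mu_s(\|\cdot\|^2)ds .
\]
So the map $Y\mapsto X^{\mathscr L_Y}$ preserves the closed set of adapted $Y\in L^2(\mathbb P;C([0,T];\HH))$ with $\E\|Y_t\|^2\le C'e^{C't}$.

Suppose that the flows $\mu,\mu'$ of $Y,Y'$ lie in $\mathscr M_R$. By \textbf{H2}, Lemma \ref{stab} applies to $X^\mu$ and $X^{\mu'}$ with $h_t=C(1+\|X^\mu_t\|)(\E\|Y_t-Y'_t\|^2)^{1/2}$. By \textbf{H3},
\[
\Big(\E\sup_{s\le t}\|X^\mu_s-X^{\mu'}_s\|^2\Big)^2\le C_R\int_0^t\big(\E\|Y_s-Y'_s\|^2\big)^2ds .
\]
Picard iteration gives a solution, and Gronwall's lemma gives pathwise uniqueness. By the Yamada-Watanabe theorem for the frozen equation, every weak solution can be realized with the given $(\xi,W)$. Uniqueness in law follows.

\textbf{Step 2: Proof of \eqref{rate}.} Put $Z^i=X^{N,i}-X^i$ and
\[
\Theta^i_t=\Big(1+\sup_{s\le t}\|X^i_s\|\Big)^4e^{\Lambda_t(X^i)},\qquad R=\E\Theta^1_T+1,\qquad \tau=T\wedge\inf\Big\{t:\frac1N\sum_i\Theta_t^i\ge R\Big\}.
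\]
The variables $\Theta_T^i$ are i.i.d., and they have a finite fourth moment by \textbf{H3}. Hence $\mathbb P(\tau<T)\le CN^{-2}$. Let
\[
F^i_t=\Big\|\frac1N\sum_j\tilde K(t,X^i_t,X^j_t)-K(t,X^i_t,\mathscr L_{X_t})\Big\|+\Big\|\frac1N\sum_j\tilde\sigma(t,X^i_t,X^j_t)-\sigma(t,X^i_t,\mathscr L_{X_t})\Big\| .
\]
Given $X^i$, the terms with $j\ne i$ are independent and centered in a Hilbert space. Therefore $\E(F^i_t)^4\le CN^{-2}$.

Before $\tau$ we have $N^{-1}\sum_j\|X^j\|\le R$. So Lemma \ref{stab} applies to $X^i$ and $X^{N,i}$ with
\[
h^i=C(1+\|X^i\|)\bar Z+F^i,\qquad \bar Z=\frac1N\sum_j(1+\|X^j\|)\|Z^j\| .
\]
Let $y^i,\mathcal E^i$ be the corresponding quantities. By H\"older's inequality, $\bar Z^4\le R^3N^{-1}\sum_jy^j$ before $\tau$. Also $N^{-1}\sum_i(1+\|X^i\|)^4\le R$ before $\tau$. Thus $\bar{\mathcal E}=N^{-1}\sum_i\mathcal E^i$ satisfies
\[
\bar{\mathcal E}_t\le\eps_N+CN^{-2}+C\int_0^t\bar{\mathcal E}_sds .
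\]
Gronwall's lemma, Lemma \ref{stab} and Jensen's inequality give \eqref{rate} with the supremum restricted to $t\le\tau$.

The usual energy estimate gives $N^{-1}\sum_i\E\sup_t\|Z^i_t\|^4\le C(1+\eps_N)$. By the Cauchy-Schwarz inequality, the event $\{\tau<T\}$ contributes at most $C(1+\eps_N)^{1/2}N^{-1}$. This proves \eqref{rate}.

\textbf{Step 3: Proof of \eqref{poc}.} Relabel the $\xi^{N,i}$ by a permutation that minimizes $\sum_i\|\xi^{N,i}-\xi^i\|^4$. The permutation is $\mathscr F_0$-measurable, so the law of $\mathscr S^N$ is unchanged. Both initial empirical measures converge to $\mu_0$ and have bounded moments, so $\eps_N\to0$. Now combine \eqref{rate} with the law of large numbers $\E\mathbb W_2(N^{-1}\sum_i\delta_{X^i},\Gamma)^2\to0$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{th2}.}
Ladyzhenskaya's inequality $\|z\|_{L^4}^2\le\sqrt2\|z\|\|z\|_1$ gives \textbf{H1} with $\alpha=\beta_0=2$ and $\rho(v)=\|v\|_1^2$. Hence $5\Lambda_T(x)\le a_*\int_0^T\|x_t\|_1^2dt$.

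For $X=X^\mu$ with $\mu\in\mathscr M_R$, put $Y_t=a(t)\|X_t\|^2+\int_0^ta(s)\|X_s\|_1^2ds$. By It\^o's formula and \textbf{G},
\[
dY\le\big[(a'+(\ell-\lambda_1)a)\|X\|^2+C_R\big]dt+dM,\qquad d\langle M\rangle\le\big(4\varsigma^2a^2\|X\|^2+C_R\big)dt .
\]
So $Y_T\le Y_0+C_R+M_T-\frac12\langle M\rangle_T$. Therefore $\E e^{Y_T}\le C_R\E e^{a(0)\|\xi\|^2}$, and \textbf{H3} holds. \hfill$\Box$

\section{Proof of Theorem \ref{th3}}\label{s4}

Fields on a disc are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R^2)$. Put
\[
[v]_{s,t}=\|v\|_{L^4((s,t)\times\R^2)},\qquad D_sz(x)=\sqrt s\,z(\sqrt s\,x).
\]
The map $D_s$ is an $L^2$-isometry, and the rescaling $v(t)\mapsto D_sv(st)$ preserves space-time $L^4$ norms. For divergence-free $v,\bar v$ in space-time $L^4$ we consider
\begin{equation}\label{lin}
\partial_tz=\Delta z-\nabla p-v\cdot\nabla z-z\cdot\nabla\bar v+f,\qquad\operatorname{div}z=0,
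\end{equation}
either in the plane or in a disc with zero boundary values. Solutions are taken in the energy class. Ladyzhenskaya's and Gronwall's inequalities give, with an absolute constant $C$,
\begin{equation}\label{en}
\sup_{[s,t]}\|z\|+\Big(\int_s^t\|\nabla z\|^2\Big)^{1/2}+[z]_{s,t}\le Ce^{C[\bar v]_{s,t}^4}\Big(\|z(s)\|+\int_s^t\|f\|\Big).
\end{equation}

A field $v=\Omega(r)x^\perp$, with $r=|x|$, is called \emph{azimuthal}. For such a field $v\cdot\nabla v$ is a gradient, and the heat flow of $v$ is the heat flow of $\Omega$ regarded as a radial function on $\R^4$. The operator $\mathcal B(v)z=\mathcal P(v\cdot\nabla z+z\cdot\nabla v)$ preserves each angular mode $z=e^{ik\theta}(z_r(r)e_r+z_\theta(r)e_\theta)$. On mode $k$,
\begin{equation}\label{B}
\mathcal B(v)z=\mathcal P\big(ik\Omega z+2\Omega z^\perp+r\Omega'(z\cdot e_r)e_\theta\big),\qquad\|\mathcal B(v)\|\le C_k\|\nabla v\|_\infty .
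\end{equation}
It vanishes on mode $0$. It equals $ik\Omega$ when $\Omega$ is constant, because $z^\perp$ is a gradient.

\subsection{An unstable vortex}
For $M,\beta>1$ set
\[
U_0=M\cos(\beta\log r)\,r^{-2}x^\perp,\qquad U(t)=e^{t\Delta}U_0,\qquad q=e^{4\pi/\beta}.
\]
Then $D_qU(qt)=U(t)$ and $|U|\le C(r+\sqrt t)^{-1}$. Let $G_\beta(r)$ be the heat flow of $|y|^{-2+i\beta}$ in $\R^4$ at time $\beta^{-2}$, and let $\Omega_\phi=\re(e^{i\phi}G_\beta)$. By homogeneity,
\begin{equation}\label{prof}
U(t)=Ml^{-2}\Omega_{\phi(t)}(r/l)\,x^\perp,\qquad l=\beta\sqrt t,\quad\phi(t)=\beta\log l .
\end{equation}

Fix $m\ge2$. On scalar functions $\omega(r)e^{im\theta}\in L^2(\R^2)$ define
\[
\mathcal L_\phi\omega=-i\Omega_\phi\omega+ir^{-1}\zeta_\phi'\psi,\qquad\Delta\psi=\omega,\quad\zeta_\phi=2\Omega_\phi+r\Omega_\phi' .
\]
Thus $m\mathcal L_\phi$ is the linearized Euler operator in vorticity form. In the variable $s=\log r$, the norm of $\omega$ is a multiple of the $L^2(ds)$ norm of $e^s\omega$, and $e^{-s}\psi$ is the convolution of $e^s\omega$ with the integrable kernel $-e^{-m|s|-s}/2m$. Moreover $r\zeta_\phi'\to0$ at $0$ and at $\infty$. Hence $\mathcal L_\phi$ is a bounded skew-adjoint operator plus a compact one. Its spectrum in $\{\re\lambda>0\}$ consists of isolated eigenvalues of finite multiplicity.

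\begin{lemma}\label{euler}
For every large $m$ there are $\beta>1$ and $\lambda_*>0$ such that, for every $\phi$, the operator $\mathcal L_\phi$ has no spectrum on $\{\re\lambda=\lambda_*\}$ and has an eigenvalue in $\{\re\lambda>\lambda_*\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The profile.} We have $G_\beta(r)=\E\big|re_1+\sqrt2\beta^{-1}\mathcal N\big|^{-2+i\beta}$, with $\mathcal N$ a standard Gaussian vector in $\R^4$. So $|G_\beta|\le Cr^{-2}$ uniformly in $\beta$. As $\beta\to\infty$,
\[
r^{-i\beta}G_\beta(r)\to r^{-2}\,\E e^{i\sqrt2\mathcal N_1/r}=r^{-2}e^{-1/r^2}=:g(r)
\]
locally uniformly on $(0,\infty)$.

Next, $(y\cdot\nabla+2)|y|^{-2+i\beta}=i\beta|y|^{-2+i\beta}$. Integrating by parts three times against the heat kernel gives, for $j=0,1$,
\[
|\partial_r^jG_\beta|\le C\beta^{j-3}(1+\beta r)^3(r+\beta^{-1})^{-2}=C\beta^j(r+\beta^{-1}).
\]
Hence $|G_\beta(0)|\le C/\beta$, and $|G_\beta(r)-G_\beta(0)|\le Cr$ uniformly in $\beta$.

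\textbf{Step 2: The eigenvalue equation.} Let $\re\lambda>0$ and $\Sigma=\lambda+i\Omega_\phi$. Primes now denote derivatives in $s$. The equation $\mathcal L_\phi\omega=\lambda\omega$ reads $\Sigma(\psi''-m^2\psi)=(\Sigma''+2\Sigma')\psi$. With $y_1=\psi/\Sigma$ and $y_2=\Sigma^2(y_1'-y_1)$ it becomes
\begin{equation}\label{ode}
y_1'=y_1+ay_2,\qquad y_2'=(m^2-1)by_1-y_2,\qquad a=\Sigma^{-2},\quad b=\Sigma^2 .
\end{equation}
Equivalently, $f=e^{-s}y_1$ solves
\begin{equation}\label{SL}
(e^{2s}a^{-1}f')'=(m^2-1)e^{2s}bf .
\end{equation}

By Step 1, the coefficient matrix of \eqref{ode} approaches its limits at $\pm\infty$ at rate $Ce^{-|s|}$, uniformly in $\beta,\phi$ and locally uniformly in $\lambda$. Both limits have eigenvalues $\pm m$. The usual Volterra equations therefore give solutions $y^\pm$, holomorphic in $\lambda$, with $y_1^\pm\sim e^{\mp ms}$ as $s\to\pm\infty$. The eigenvalues of $\mathcal L_\phi$ are exactly the zeros of the Wronskian $\mathsf d_{\beta,\phi}(\lambda)=\det(y^-,y^+)$.

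For an eigenvalue, \eqref{SL} gives $\int\Sigma^2e^{2s}\big(|f'|^2+(m^2-1)|f|^2\big)ds=0$. If $|\lambda|>2\|\Omega_\phi\|_\infty$, then $\re(\Sigma/\lambda)^2>0$ and this is impossible. So the eigenvalues are bounded uniformly in $\beta$ and $\phi$.

\textbf{Step 3: Averaging.} As $\beta\to\infty$, with arbitrary phases, $a$ and $b$ converge weakly-$*$ to the averages of $(\lambda+ig\cos\theta)^{\mp2}$ over $\theta$. These are
\[
\bar a=\lambda(\lambda^2+g^2)^{-3/2},\qquad\bar b=\lambda^2-g^2/2 .
\]
The functions $e^{\pm ms}y^\pm$ are uniformly bounded and Lipschitz on the respective half-lines, and the Volterra kernels are dominated by $Ce^{-|s|}$. So we can pass to the limit in the Volterra equations. We obtain $\mathsf d_{\beta,\phi}\to\bar{\mathsf d}$, locally uniformly in $\lambda$ and uniformly in $\phi$, where $\bar{\mathsf d}$ is the Wronskian of \eqref{ode} with coefficients $\bar a,\bar b$.

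Let $g_*=\max g$ and consider the averaged equation for real $\lambda\in[g_*/2,g_*]$, where $\bar a>0$. At $\lambda=g_*$ we have $\bar b>0$, so \eqref{SL} shows that $e^{-s}y_1^-$ is positive and increasing. In particular $\bar{\mathsf d}(g_*)\ne0$. At $\lambda=g_*/2$ we have $\bar b<0$ on an interval independent of $m$. By Sturm's comparison theorem, $y_1^-$ then has a zero if $m$ is large.

Suppose that $\bar{\mathsf d}$ had no zero in $[g_*/2,g_*]$. Then $e^{-ms}y_1^-$ would extend continuously to $[-\infty,\infty]\times[g_*/2,g_*]$ without vanishing at $s=\pm\infty$. Its zeros in $s$ are simple, so their number would not depend on $\lambda$. This is a contradiction.

Thus $\bar{\mathsf d}\not\equiv0$ has a positive zero. Choose $\lambda_*>0$ below this zero so that $\bar{\mathsf d}\ne0$ on $\{\re\lambda=\lambda_*\}$. Hurwitz's theorem and Step 2 give the lemma for large $\beta$.
\end{proof}

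Let $\mathcal H$ be the space of divergence-free fields in $L^2(\R^2)$ whose modes are multiples of $m$. Let $J(t,s)$ be the solution operator of $\partial_tz=\Delta z-\mathcal B(U)z$ on $\mathcal H$, and put $S=D_qJ(q,1)$. By scaling,
\[
D_{q^{n+1}}J(q^{n+1},q^n)=SD_{q^n},\qquad n\in\mathbb Z .
\]

\begin{lemma}\label{visc}
The essential spectral radius of $S$ is at most $1$. For $m,\beta$ as in Lemma \ref{euler} and $M$ large, the spectral radius of $S$ is $q^\gamma$ with $\gamma\ge12$.
\end{lemma}

\begin{proof}
By Lemma \ref{comp}, $\limsup\|Sz_n\|\le\limsup\|z_n\|$ for every weakly null sequence. So the essential norm of $S$ is at most $1$.

For the second claim we use an indefinite Lyapunov form, as in \cite{DK}. Fix $\phi$. Let $\Pi_\pm$ be the spectral projections of $\mathcal L'=\mathcal L_\phi-\lambda_*$ for the right and left half-planes, and put $T_\pm(t)=e^{t\mathcal L'}\Pi_\pm$. The self-adjoint operator
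\[
H=\int_{-\infty}^0T_+^*T_+\,dt-\int_0^\infty T_-^*T_-\,dt
\]
satisfies $H\mathcal L'+\mathcal L'^*H=\Pi_+^*\Pi_++\Pi_-^*\Pi_-\ge\frac12$. Since $\Pi_+$ has finite rank and $e^{t\mathcal L_\phi}$ is unitary modulo compact operators, $H+(2\lambda_*)^{-1}$ is compact.

Approximate this compact part by a self-adjoint operator of finite rank with range in $C_c^\infty$. The inequality persists, with constant $\frac14$, for nearby phases. A partition of unity on the circle then gives a smooth periodic family $H_\phi=-(2\lambda_*)^{-1}+H^0_\phi$ with
\begin{equation}\label{lyap}
H_\phi\mathcal L_\phi+\mathcal L_\phi^*H_\phi\ge2\lambda_*H_\phi+\tfrac14,
\end{equation}
where all the $H^0_\phi$ take values in one finite-dimensional subspace of $C_c^\infty$. Testing \eqref{lyap} on an unstable eigenvector shows that $H_\phi$ has a positive direction. By density it has one in $C_c^\infty$.

Let $z(t)=J(t,1)z(1)$ be in mode $m$, and write its vorticity as $l^{-2}\varpi(t,x/l)$. By \eqref{prof},
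\[
t\partial_t\varpi=\mathcal D\varpi+M'\mathcal L_{\phi(t)}\varpi,\qquad\mathcal D=\beta^{-2}\Delta+\tfrac12y\cdot\nabla+1,\qquad M'=mM\beta^{-2}.
\]
We have $\re\langle\mathcal D\varpi,\varpi\rangle\le\frac12\|\varpi\|^2$, and $\mathcal D^*H^0_\phi$ is bounded. So $h(t)=\langle H_{\phi(t)}\varpi,\varpi\rangle$ satisfies
\[
th'\ge2M'\lambda_*h+(M'/4-C)\|\varpi\|^2,
\]
with $C$ independent of $M$. Take $M$ large and $\varpi(1)\in C_c^\infty$ with $h(1)>0$. Then $\sqrt t\,\|\nabla z(t)\|\ge C^{-1}t^{M'\lambda_*}$ for $t\ge1$. By \eqref{en}, $\int_t^{qt}\|\nabla z\|^2\le C\|z(t)\|^2$. Hence $\|z(t)\|\ge C^{-1}t^{M'\lambda_*}$, and $\gamma\ge M'\lambda_*$.
\end{proof}

We also need the azimuthal solution of the heat equation
\[
V^1=\Omega^1x^\perp,\qquad\Omega^1(t,r)=\int_1^\infty(t+s)^{-2}e^{-r^2/4(t+s)}s^{-1/2}ds .
\]
Both $\Omega^1$ and $\Omega^1+|r\partial_r\Omega^1|$ are comparable to $(1+t+r^2)^{-3/2}$, with absolute constants. We now fix $m$ so large that Lemma \ref{euler} applies and
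\begin{equation}\label{mlarge}
(m-3)\Omega^1\ge|r\partial_r\Omega^1| .
\end{equation}
We then fix $\beta$ and $M$ by Lemmas \ref{euler} and \ref{visc}.

Let $P$ be the spectral projection of $S$ for the eigenvalues of modulus $q^\gamma$. Its range $E$ is finite-dimensional; write $S_E=S|_E$. The projection $P$ commutes with rotations. It vanishes on azimuthal fields, since $J$ acts on them as the heat flow. Fix $\eps\in(0,\frac14)$ so small that, for $n\ge0$,
\begin{equation}\label{gap}
\|S^n\|\le Cq^{n(\gamma+\eps/2)},\qquad\|S_E^{-n}\|\le Cq^{-n(\gamma-\eps/2)},\qquad\|S^n(1-P)\|\le Cq^{n(\gamma-2\eps)}.
\end{equation}
Define the cone $\mathcal C=\{z\in\mathcal H:\|(1-P)z\|\le\|Pz\|\}$. By \eqref{gap} we can fix $Q=q^{n_0}\ge2$ such that $\|S^{n_0}\|+3\le Q^{\gamma+\eps}$ and
\begin{equation}\label{cone}
z\in\mathcal C,\ \|z'-S^{n_0}z\|\le4\|z\|\quad\Longrightarrow\quad z'\in\mathcal C,\ \|z'\|\ge Q^{\gamma-\eps}\|z\|
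\end{equation}
for $z'\in\mathcal H$.

\begin{lemma}\label{step}
There are $\delta,C_1>0$ with the following property. Let $t\le\delta$ be a power of $Q$. Let $z$ solve \eqref{lin} in the unit disc on $[t,Qt]$, with $z(t)\in\mathcal H$ and $[v-U]_{t,Qt}+[\bar v-U]_{t,Qt}\le\delta$. Then
\[
\|D_{Qt}z(Qt)-S^{n_0}D_tz(t)\|\le3\|z(t)\|+C_1\int_t^{Qt}\|f\| .
\]
\end{lemma}

\begin{proof}
By linearity and \eqref{en} we may assume $f=0$ and $\|z(t)\|=1$. Suppose the claim fails along a sequence $\delta\to0$. Rescale to the interval $[1,Q]$, and call the solutions $z_n$. Along a subsequence, $z_n(1)\rightharpoonup z_0$, and $\limsup\|z_n(1)-z_0\|\le1$. By Lemma \ref{comp}, both $z_n(Q)$ and $J(Q,1)z_n(1)$ are within $1+o(1)$ of $J(Q,1)z_0$. So their distance is eventually less than $3$, a contradiction.
\end{proof}

\subsection{Transfer of a perturbation}
Let $\chi$ be a smooth radial function equal to $1$ for $r\le\frac14$ and supported in $r<\frac12$. Put
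\[
V^0(t)=e^{t\Delta}(\chi U_0),\qquad V=V^0+\eta V^1 .
\]
The vortex $V$ behaves like $U$ for $t\ll1$ and dies out for $t\gg1$. Heat kernel bounds give
\begin{equation}\label{Vb}
|\nabla V^0|\le C(1+t^{-1})\Omega^1,\qquad\|\nabla(V^0-U)\|_\infty\le C .
\end{equation}
The next lemma says that a perturbation amplified by $V$, when used as a force, excites the instability of $U$. The parameter $\eta$ serves to prevent cancellation.

\begin{lemma}\label{transfer}
There are $\eta\in\R$ and $L_1$ with the following property. Let $z\not\equiv0$ and $w$ be $\mathcal H$-valued solutions on $(0,\infty)$ of
\[
\partial_tz=\Delta z-\mathcal B(V)z,\qquad\partial_tw=\Delta w-\mathcal B(U)w+z,
\]
with $\|z(t)\|=O(t^{\gamma-\eps})$ and $\|w(t)\|=O(t^{\gamma+1-\eps})$ as $t\to0$. Then, for every power $L\ge L_1$ of $q$, the field $D_Lw(L)$ lies in the interior of $\mathcal C$, and $\|w(L)\|\ge L^2\sup_{t>0}\|z(t)\|$.
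\end{lemma}

\begin{proof}
\textbf{Step 1: The transfer operator.} Define $\Phi(t):E\to\mathcal H$ and $\Psi(t):\mathcal H\to E$ by
\[
\Phi(t)=J(t,q^n)D_{q^n}^{-1}S_E^n\quad(q^n\le t),\qquad\Psi(t)=S_E^{-n}PD_{q^n}J(q^n,t)\quad(q^n\ge t).
\]
These do not depend on $n\in\mathbb Z$, and $\Psi(t)\Phi(t)=I_E$. By \eqref{gap},
\begin{gather*}
\|J(t,s)\|\le C(t/s)^{\gamma+\eps},\qquad\|\Psi(t)\|\le Ct^{-\gamma+\eps}\quad(t\ge1),\\
\|\Phi(t)\|\le Ct^{\gamma-\eps},\qquad\|\Psi(t)\|\le Ct^{-\gamma-\eps}\quad(t\le1).
\end{gather*}

Work in one mode $k$ and allow $\eta\in\mathbb C$. By \eqref{B} and \eqref{Vb}, $\mathcal B(V-U)$ is bounded uniformly in $t$. For $\varphi\in E$ in this mode, consider
\begin{equation}\label{volt}
z(t)=\Phi(t)\varphi-\int_0^tJ(t,s)\mathcal B\big(V(s)-U(s)\big)z(s)ds .
\end{equation}
On bounded time intervals, the $n$-th term of the Neumann series is at most $C^{n+1}(1+|\eta|)^nt^{\gamma-\eps+n}\|\varphi\|/n!$. So \eqref{volt} has a unique solution that is $O(t^{\gamma-\eps})$, and this solution is entire in $\eta$. For $t\ge1$ we have $\|\mathcal B(V(t))\|\le C(1+|\eta|)t^{-3/2}$. Hence $\sup_t\|z(t)\|\le C\|\varphi\|$, locally uniformly in $\eta$. Therefore
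\[
F(\eta)\varphi=\int_0^\infty\Psi(t)z(t)dt
\]
defines an entire family of linear maps of $E$ that preserve modes.

\textbf{Step 2: $\det F\not\equiv0$.} Fix a mode $k$ that occurs in $E$, so that $|k|\ge m$. Take the imaginary value $\eta=-iq^n\operatorname{sgn}k$. By \eqref{B}, \eqref{mlarge} and \eqref{Vb},
\[
\frac12\frac d{dt}\|z\|^2\le\int\big(C(1+t^{-1})-q^n\big)\Omega^1|z|^2dx .
\]
So, for large $n$, the norm $\|z(t)\|$ is nonincreasing for $t\ge2Cq^{-n}$.

Let $V_n(t)=D_{q^{-n}}V(q^{-n}t)$, and let $z_n$ and $F_n$ be defined as in Step 1 with $V_n$ in place of $V$. The scaling relations for $\Phi$ and $\Psi$ give $F(\eta)=q^{-n}S_E^nF_nS_E^{-n}$ on mode $k$.

The angular velocity of $V_n-U$ tends to $-i\omega_0\operatorname{sgn}k$, where $\omega_0=\Omega^1(0,0)>0$, and its $r\partial_r$-derivative tends to $0$. Both limits are pointwise and bounded. By \eqref{B}, $\mathcal B(V_n-U)\to|k|\omega_0$ strongly and boundedly. The Neumann series then shows that $z_n(t)\to e^{-|k|\omega_0t}\Phi(t)\varphi$, with the bound $Ct^{\gamma-\eps}\|\varphi\|$ on bounded intervals. Since $\|z_n(t)\|$ is nonincreasing for $t\ge2C$, dominated convergence gives
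\[
F_n\to\int_0^\infty e^{-|k|\omega_0t}dt\cdot I .
\]
Thus the determinant of $F$ on mode $k$ is a nonzero entire function. Only finitely many modes occur in $E$, so we can fix a real $\eta$ for which $F(\eta)$ is invertible.

\textbf{Step 3: Conclusion.} Let $z,w$ be as in the statement. In each mode,
\[
\tilde z(t)=z(t)+\int_0^tJ(t,s)\mathcal B(V-U)z(s)ds
\]
solves the equation linearized at $U$ and is $O(t^{\gamma-\eps})$. The last bound in \eqref{gap} forces $(1-P)D_{q^n}\tilde z(q^n)=0$ for all $n$. So $\tilde z=\Phi\varphi$ with $\varphi\in E$. Hence $z$ solves \eqref{volt}, and $\varphi\ne0$.

The bound on $w$ gives $w(t)=\int_0^tJ(t,s)z(s)ds$. For large $L=q^n$ it follows that
\begin{gather*}
\|PD_Lw(L)\|=\Big\|S_E^n\int_0^L\Psi(t)z(t)\,dt\Big\|\ge C^{-1}L^{\gamma-\eps}\|\varphi\|,\\
\|(1-P)D_Lw(L)\|\le C\int_0^L(L/t)^{\gamma-2\eps}\|z(t)\|dt\le CL^{\gamma-2\eps}\|\varphi\| .
\end{gather*}
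Together with $\sup_t\|z(t)\|\le C\|\varphi\|$, these prove the lemma.
\end{proof}

\subsection{The initial law}
Fix $\eta$ as in Lemma \ref{transfer}. For $j\ge1$ set
\[
s_j=Q^{-2^j},\qquad\tau_j=Q^{-j}s_{j+1},\qquad p_j=s_j^4,\qquad V_j(t)=D_{s_j}^{-1}V(t/s_j),
\]
\[
\xi_j(x)=\chi(x)\big(1-\chi(x/\sqrt{\tau_j})\big)V_j(0,x).
\]
These fields are smooth and azimuthal, and they satisfy
\[
|\xi_j|\le C/r,\qquad\|\xi_j\|^2\le C2^j,\qquad\|\xi_j\|_1^2\le C/\tau_j\le Cs_j^{-3}.
\]
Put $p_0=1-\sum_{j\ge1}p_j>0$ and $\xi_0=-p_0^{-1}\sum_{j\ge1}p_j\xi_j\in\VV$. The law
\[
\mu_0=\sum_{j\ge0}p_j\delta_{\xi_j}
\]
has mean zero, and it has the moments required in Theorem \ref{th3} if $a_0$ is small.

Fix $c\ne0$, and let $I$ be a random index with law $(p_j)$. A process $X=u_I$ solves \eqref{mv} if
\begin{equation}\label{sys}
\partial_tu_i=\mathcal Au_i+c\Big(\sum_jp_ju_j-u_i\Big),\qquad i\ge0 .
\end{equation}
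The azimuthal fields $\bar u_i(t)=e^{-ct}e^{tA}\xi_i$ form one solution. We claim that, for $j\ge1$ and $0<t\le1$,
\begin{equation}\label{bg}
\begin{gathered}
\|\bar u_j(t)-V_j(t)\|_{L^4}^4\le C(1+\tau_j^2t^{-3}),\qquad\|V_j(t)-U(t)\|_{L^4}^4\le C/s_j,\\
\|\bar u_j(t)\|_{L^4}^4\le C\min\{\tau_j^{-1},\,t^{-1},\,1+s_j^2t^{-3}\}.
\end{gathered}
\end{equation}
Indeed, $|e^{t\Delta}\xi_j|\le C(r+\sqrt t)^{-1}$. The maximum principle for the angular velocity, in the unit ball of $\R^4$, then gives $\|\bar u_j(t)-e^{t\Delta}\xi_j\|_{L^4}\le C$. Next, $\xi_j-V_j(0)$ is the sum of a field with $L^4$ norm at most $C$ and a field with $L^1$ norm at most $C\sqrt{\tau_j}$. Finally, $\|V(t)-U(t)\|_{L^4}\le C$, $\|V(t)\|_{L^4}^4\le Ct^{-3}$ and $\|\xi_j\|_{L^4}^4\le C/\tau_j$. These bounds and scaling give \eqref{bg}.

In particular, the vortex $\bar u_j$ is active only between the times $\tau_j$ and $s_j$:
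\begin{equation}\label{inact}
[\bar u_0]_{0,1}+[\bar u_j]_{0,\tau_j}+[\bar u_j]_{s_j,1}\le C,\qquad[\bar u_j]_{s,t}^4\le C\log(t/s).
\end{equation}
Also, we can fix a power $L_0$ of $Q$ such that, for large $j$,
\begin{equation}\label{act}
[\bar u_j-U]_{t,Qt}\le\delta/3\qquad\text{for }L_0\tau_j\le t\le s_j/L_0 .
\end{equation}

\subsection{The cascade}
Let $L$ be a large power of $Q$, to be chosen, and put $t_j=Ls_{j+1}$. Fix a real field $\varphi_0\in\mathcal C\cap C_c^\infty$ with $\|\varphi_0\|=1$. For large $n$ and $\alpha\in[0,1]$, solve \eqref{sys} from time $t_n$ with
\[
u_i=\bar u_i+e^{-ct}z_i,\qquad z_n(t_n)=\alpha D_{t_n}^{-1}\varphi_0,\qquad z_i(t_n)=0\quad(i\ne n).
\]
By \eqref{bg}, these data are bounded in $\HH$ uniformly in $i$. So Theorem \ref{th2} provides a unique global solution. By uniqueness it takes values in $\mathcal H$, and by \eqref{en} it depends continuously on $\alpha$, uniformly in $i$.

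Each $z_i$ solves \eqref{lin} with
\[
v=u_i,\qquad\bar v=\bar u_i,\qquad f=c\mm,\qquad\mm=\sum_ip_iz_i .
\]
The energy inequality gives $\|\mm(t)\|\le C$ for $t\le1$, uniformly in $n$ and $\alpha$. Put
\[
b_j=\|z_j(t_j)\|,\qquad N_j=\sup_{[t_j,t_{j-1}]}\max\{\|z_j\|,\|z_{j-1}\|\}.
\]
For a small constant $\delta_1$, consider the property
\[
(\mathrm I_j)\qquad b_j>0,\qquad D_{t_j}z_j(t_j)\in\mathcal C,\qquad\sup_{i<j}\|z_i(t_j)\|+t_j\sum_{i>j}p_i\|z_i(t_j)\|\le\delta_1b_j .
\]
It holds for $j=n$ when $\alpha>0$.

\begin{lemma}\label{ind}
There are $\delta_1$, $L$, $j_0$ and $\delta_0\in(0,1)$, independent of $n$ and $\alpha$, with the following property. If $j_0<j\le n$, if $(\mathrm I_j)$ holds and if $N_j\le\delta_0$, then $(\mathrm I_{j-1})$ holds and
\[
b_{j-1}\ge s_j^{-6}b_j,\qquad b_{j-1}\ge s_j^6N_j .
\]
\end{lemma}

\begin{proof}
We choose $\delta_1$ in Step 2 and $L$ in Step 4, using only the constants $Q,c,C_0,C_1,L_1$. These do not depend on $L$; the generic constant $C$ may. It suffices to show that every sequence of solutions satisfying $(\mathrm I_j)$, with $j\to\infty$ and $N_j\to0$, has a subsequence along which the conclusion holds. The symbol $o(1)$ refers to such a sequence. All times below lie in $[t_j,t_{j-1}]$.

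By \eqref{en}, $[u_i-\bar u_i]_{t,Qt}=o(1)$ for $i=j-1,j$. So Lemma \ref{step} applies to these two indices whenever \eqref{act} does.

\textbf{Step 1: The mean field.} If $i>j$, then $s_i\le t_j$. If $1\le i\le j-2$, then $t_{j-1}\le\tau_i$. By \eqref{en} and \eqref{inact}, there is $C_0$ independent of $L$ such that
\begin{equation}\label{others}
\|z_i(t)\|\le C_0\Big(\|z_i(t_j)\|+\int_{t_j}^t\|\mm\|\Big),\qquad i\ne j-1,j .
\end{equation}
For $i=j-1$ the same bound holds with $e^{Cj}$ in place of $C_0$. Note that $e^{Cj}t_{j-1}\to0$.

Let $Z(t)=\sup_{[t_j,t]}\|z_j\|$ and $Y(t)=\sup_{[t_j,t]}\|\mm-p_jz_j\|$. Summing over $i\ne j$ and using $(\mathrm I_j)$ gives
$Y\le(C_0+o(1))\delta_1b_j/t_j+o(1)(Y+p_jZ)$. Hence
\begin{equation}\label{mean}
\|\mm(t)-p_jz_j(t)\|\le2C_0\delta_1b_j/t_j+o(1)p_jZ(t).
\end{equation}

\textbf{Step 2: Growth of $z_j$.} Fix $\delta_1$ with $3QC_0\delta_1\max\{1,|c|C_1\}\le1$. By \eqref{en} and \eqref{inact} there is $C_2\ge1$ such that
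\[
\sup_{[t,Qt]}\|z_j\|\le C_2\big(\|z_j(t)\|+\mathcal I(t)\big),\qquad\mathcal I(t):=\int_t^{Qt}\|\mm\| .
\]
We show by induction over the powers $t$ of $Q$ in $[t_j,s_j/L_0]$ that
\[
D_tz_j(t)\in\mathcal C,\qquad\|z_j(t)\|\ge b_jt/t_j,\qquad Z(t)\le2C_2\|z_j(t)\| .
\]
This is true at $t_j$. Suppose it is true at $t<s_j/L_0$. Then \eqref{mean} gives
\[
\mathcal I(t)\le Qt\big(2C_0\delta_1b_j/t_j+2Z(Qt)\big)\le(2QC_0\delta_1+o(1))\|z_j(t)\|+o(1)\mathcal I(t).
\]
So $\max\{1,|c|C_1\}\,\mathcal I(t)\le\|z_j(t)\|$. Lemma \ref{step} and \eqref{cone} show that $D_{Qt}z_j(Qt)\in\mathcal C$ and $\|z_j(Qt)\|\ge Q^{\gamma-\eps}\|z_j(t)\|$. The three claims follow at $Qt$.

Put $a_j=\|z_j(s_j/L_0)\|$. On the remaining interval $[s_j/L_0,Ls_j]$ we use \eqref{en} and \eqref{mean}. Since $t_j/s_j=Ls_j$, we obtain
\begin{equation}\label{send}
Z(t)\le Ca_j(t/s_j)^{\gamma-\eps},\qquad b_j\le Ca_js_j^{\gamma-\eps}.
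\end{equation}
For $t\ge\tau_{j-1}$ we have $t/s_j\ge Q^{-j}$. As $\gamma\ge12$, it follows that
\begin{equation}\label{old}
b_j/t_j\le Ca_js_j^{\gamma-\eps-2}=o(1)\,p_ja_j(t/s_j)^{\gamma-\eps}.
\end{equation}
Thus, for $t\ge\tau_{j-1}$,
\begin{equation}\label{force}
\|\mm(t)-p_jz_j(t)\|=o(p_ja_j),\qquad b_j+\int_{t_j}^t\|\mm\|\le Cp_js_ja_j(t/s_j)^{\gamma+1-\eps}.
\end{equation}

\textbf{Step 3: An upper bound for $z_{j-1}$.} We claim that
\begin{equation}\label{rec}
\|z_{j-1}(t)\|\le Cp_js_ja_j\big(\max\{t,\tau_{j-1}\}/s_j\big)^{\gamma+1-\eps}.
\end{equation}
For $t\le L_0\tau_{j-1}$ this follows from \eqref{en}, \eqref{inact} and \eqref{force}. For later powers $t$ of $Q$, Lemma \ref{step} gives
\[
\|z_{j-1}(Qt)\|\le Q^{\gamma+\eps}\|z_{j-1}(t)\|+|c|C_1\mathcal I(t).
\]
Since $\gamma+\eps<\gamma+1-\eps$, summing a geometric series gives \eqref{rec} at these times. Estimate \eqref{en} covers the times in between. In particular $N_j\le Ca_j$.

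\textbf{Step 4: Passage to the limit.} For $t\le L$ set
\[
\tilde z_j(t)=a_j^{-1}D_{s_j}z_j(s_jt),\qquad\tilde w_j(t)=(cp_js_ja_j)^{-1}D_{s_j}z_{j-1}(s_jt).
\]
These solve \eqref{lin} in discs that exhaust the plane. By \eqref{bg}, their coefficients converge to $V$ and $U$ respectively, in $L^4$ on compact time intervals of $(0,L]$. By \eqref{force}, their forces are $o(1)$ and $\tilde z_j+o(1)$ respectively.

Apply Lemma \ref{comp} with initial times tending to $0$, and take a diagonal subsequence. By \eqref{send} and \eqref{rec}, the defect at the initial time tends to $0$ with that time. So $\tilde z_j(t)\to z(t)$ strongly for each $t\in(0,L]$, and then likewise $\tilde w_j(t)\to w(t)$. The limits, continued to $(0,\infty)$, satisfy the hypotheses of Lemma \ref{transfer}, and $\|z(1/L_0)\|=1$.

Choose $L\ge L_1$ with $L>(C_0+1)/(\delta_1|c|)$, and put $z_*=\sup_t\|z(t)\|\ge1$. By Lemma \ref{transfer}, $D_{t_{j-1}}z_{j-1}(t_{j-1})\in\mathcal C$ for large $j$, and
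\[
\frac{b_{j-1}}{p_js_ja_j}\to|c|\,\|w(L)\|\ge|c|L^2z_* .
\]
By \eqref{others}, \eqref{old} and \eqref{force},
\begin{align*}
\limsup\frac1{p_js_ja_j}\Big(\sup_{i<j-1}\|z_i(t_{j-1})\|+t_{j-1}\sum_{i\ge j}p_i\|z_i(t_{j-1})\|\Big)&\le C_0\int_0^L\|z\|+L\|z(L)\|\\
&\le(C_0+1)Lz_* .
\end{align*}
The choice of $L$ now gives $(\mathrm I_{j-1})$. Finally, $b_{j-1}\ge C^{-1}s_j^5a_j$. Combined with $N_j\le Ca_j$, \eqref{send} and $\gamma-\eps>11$, this gives the two inequalities of the lemma.
\end{proof}

\subsection{Completion of the proof}
Increase $j_0$ so that $t_{j_0}\le\min\{T,1\}$, and let $n>j_0$. The quantity $\max_{j_0<j\le n}N_j$ is continuous in $\alpha$, vanishes at $\alpha=0$, and is at least $\alpha$. Choose $\alpha\in(0,\delta_0]$ for which it equals $\delta_0$, and call the corresponding solution $(u_i^n)$.

Lemma \ref{ind} applies successively for $j=n,\dots,j_0+1$. It gives
\[
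s_{j+1}^{-6}b_j=s_j^{-12}b_j\le s_j^{-6}b_{j-1},\qquad N_j\le s_j^{-6}b_{j-1}.
\]
Hence $\delta_0\le s_{j_0+1}^{-6}b_{j_0}$. Since $(\mathrm I_{j_0})$ holds and $P$ vanishes on azimuthal fields, there is $\delta_2>0$, independent of $n$, such that
\begin{equation}\label{nonrad}
\|PD_{t_{j_0}}u^n_{j_0}(t_{j_0})\|\ge\delta_2 .
\end{equation}

\emph{Proof of (i).} The shifted fields $v_i^n(t)=u_i^n(t+t_n)$ solve \eqref{sys} on $[0,T]$, and $v_i^n(0)\to\xi_i$ in $\VV$ for each $i$. The energy inequality bounds $v_i^n$ by $C(1+\|\xi_i\|)$ in $L^\infty(0,T;\HH)\cap L^2(0,T;\VV)$.

By the Aubin-Lions lemma and a diagonal argument, a subsequence converges for each $i$, strongly in $L^2(0,T;\HH)$ and weakly in $\HH$ uniformly in time. The means converge by dominated convergence. So the limit $(u_i)$ solves \eqref{sys} with $u_i(0)=\xi_i$. It lies in the energy class and is therefore continuous in $\HH$.

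Since $P$ has finite rank, \eqref{nonrad} passes to the limit. Thus $u_{j_0}(t_{j_0})$ is not azimuthal, and the law of $u_I$ differs from that of $\bar u_I$. Rotations fix the initial data and map solutions to solutions. The law of $u_I$ is atomic, and it has an atom with uncountable orbit. So its rotations give infinitely many different solution laws.

\emph{Proof of (ii).} Let $\mu^n$ be the law of $v_I^n(0)$. Each $\mu^n$ has bounded support in $\HH$, and $\mu^n\to\mu_0$. All moments in $\HH$ are bounded uniformly in $n$. So is the second moment in $\VV$, because $p_n/t_n\le1$.

For a path $x$, let $\mathsf g(x)$ be the supremum over $t\le T$ of the distance from $x_t$ to the azimuthal fields. This is a Lipschitz function on $C([0,T];\HH)$. By \eqref{nonrad}, $\E\,\mathsf g(v_I^n)\ge2\delta_3$ for some $\delta_3>0$ independent of $n$. By Theorem \ref{th2}, for fixed $n$ and large $N$, the system \eqref{ips} with i.i.d.\ data of law $\mu^n$ satisfies $\E\mathscr S^N(\mathsf g)\ge\delta_3$.

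For even $N$, use these data with $n=n(N)\to\infty$ slowly enough. For odd $N$, use i.i.d.\ data of law $\mu_0$. The particles then remain azimuthal, so $\mathscr S^N(\mathsf g)=0$. The resulting sequence satisfies $\mathbf{A3}$, but $\E\mathscr S^N(\mathsf g)$ has no limit. Hence \eqref{poc} fails for every $\Gamma$. \hfill$\Box$

\section{Appendix}

\begin{lemma}\label{comp}
Let $z_n$ solve \eqref{lin} on $[s,t]$ with data $v_n,\bar v_n,f_n$, either in the plane or in centered discs whose radii tend to infinity. Suppose that $v_n,\bar v_n\to v$ in $L^4((s,t)\times\R^2)$, that $f_n\to f$ in $L^1(s,t;L^2)$, and that $z_n(s)\rightharpoonup z_0$ in $L^2$. Let $z$ solve \eqref{lin} in the plane with $\bar v=v$ and $z(s)=z_0$. Then $z_n(t)\rightharpoonup z(t)$, and
\[
\limsup_n\|z_n(t)-z(t)\|\le\limsup_n\|z_n(s)-z_0\| .
\]
\end{lemma}

\begin{proof}
By \eqref{en}, $z_n$ is bounded in $L^\infty L^2\cap L^2H^1\cap L^4L^4$. For each divergence-free $\varphi\in C_c^\infty$, the functions $\langle z_n,\varphi\rangle$ are equicontinuous in time. So a subsequence converges weakly in $L^2$ at every time. By Rellich's theorem and the $L^2H^1$ bound, it also converges strongly in $L^2L^2_{\rm loc}$. The limit solves the limiting equation, so it equals $z$, and the whole sequence converges.

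The energy identity reads
\[
\|z_n(t)\|^2+2\int_s^t\|\nabla z_n\|^2=\|z_n(s)\|^2+2\int_s^t\!\!\int(z_n\cdot\nabla z_n)\cdot\bar v_n+2\int_s^t\langle f_n,z_n\rangle .
\]
The last term converges to the corresponding term for $z$. So does the middle one: $z_n\cdot\nabla z_n$ is bounded in $L^{4/3}L^{4/3}$ and converges to $z\cdot\nabla z$ in distributions, while $\bar v_n\to v$ in $L^4L^4$. The dissipation is lower semicontinuous. Subtracting the identity for $z$ gives
\[
\limsup_n\big(\|z_n(t)\|^2-\|z(t)\|^2\big)\le\limsup_n\big(\|z_n(s)\|^2-\|z_0\|^2\big).
\]
By weak convergence, this is the claim.
\end{proof}

\end{document}
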